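# Uncoupled dynamics do not lead to Nash equilibrium, even with memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hart and Mas-Colell proved that no uncoupled dynamic makes the equilibrium hyperbolically and globally stable in every game with a unique Nash equilibrium. Their theorem assumes that a player's state is just her current strategy, and their counterexamples fail once auxiliary states are allowed. We prove that the impossibility holds with arbitrary finite-dimensional memory. Each player may observe all strategies and may tailor her rule, including its dimension, to her own payoff function. Three players with two actions each suffice. With more players, arbitrarily small neighborhoods of a fixed finite set of games suffice. The key step, following Sontag, is that convergence forces each player to contain an internal model.

## 1. Introduction

A learning dynamic is *uncoupled* if each player's rule may depend on her own payoff function and on the observed play, but not on the other players' payoff functions. Hart and Mas-Colell [1] considered $C^1$ dynamics $\dot y_i=f_i(y;u_i)$ on mixed strategies. They called such a dynamic *Nash-convergent* if the unique equilibrium is a globally asymptotically stable rest point, with the regularity requirement that all eigenvalues of the Jacobian have negative real part. They showed that no uncoupled dynamic is Nash-convergent in all games with a unique equilibrium.

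Shamma and Arslan [2] then stabilized the three-player counterexample of [1] by giving the players auxiliary states. This raises the question settled here:

> Is there a Nash-convergent uncoupled dynamic if the players may keep arbitrary auxiliary states?

**Best previous results.** Toonsi and Shamma [3, 4] proved that every regular completely mixed equilibrium is locally stabilized by some uncoupled dynamic with auxiliary states. The same dynamic also works for nearby games.

They also proved the strongest negative results I know of. Every higher-order gradient play dynamic fails in some game [3], and there are pairs of games that no payoff-based higher-order dynamic stabilizes simultaneously [4]. Abdelraouf, Gupta and Shamma [5] give further limits for higher-order replicator dynamics.

These negative results concern *payoff-based* rules, which see only a stream of payoffs and remain the same when the game changes. They do not answer the question in the model of [1], where a player may redesign her rule for each of her payoff functions. For instance, the counterexample in [3] rescales one player's payoffs, and a player who knows her payoff function can undo this.

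Other results concern different settings:

- Randomized procedures are studied in [6, 7].
- The obstructions in [8, 9] come from the topology of the equilibrium set and disappear when the equilibrium is unique.
- The finite-memory barrier in [10] rests on quantum constraints.
- Jordan [11] proved an impossibility theorem of similar spirit for implementing Walrasian allocations.

**What is new.** We answer the question negatively, with the full information structure of [1] and no restriction on architecture or dimension (Theorem 1). For smooth rules, the answer stays negative if we ask only that play converge exponentially, uniformly on compact sets of initial states, while the memory is ultimately bounded. Theorem 2 gives a second obstruction. It uses only games near a fixed finite set, and for smooth rules it affects a non-null set of games.

**Method.** Sontag [12], building on Francis and Wonham [13], showed that a system which adapts to a class of signals must contain a model of them. His argument assumes no architecture. Adaptation yields, for each signal, a solution with identically zero error, and these solutions force the internal structure.

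We apply this to each player. The error is her incentive to switch actions. The unknown constant signal is the location of the equilibrium, which the other players' payoffs can move without her knowledge. She must therefore contain an integrator driven by her own incentive, and this fixes her behavior at frequency zero. We then show that the players' integrators cannot be stabilized in all games at once.

## 2. Model and results

There are $n$ players, each with actions $\pm1$. A mixed strategy is identified with its mean $y_i\in[-1,1]$. A payoff function is a multi-affine polynomial $u_i(y)$. The *incentive* $r_i=\partial u_i/\partial y_i$ does not depend on $y_i$. A profile $y$ is a Nash equilibrium if $y_i=\operatorname{sign}r_i(y)$ whenever $r_i(y)\ne0$.

Call a game *simple* if it has exactly one equilibrium $c$, this equilibrium lies in $(-1,1)^n$, and the matrix $M=Dr(c)$ is invertible. Simple games form an open set. Indeed, all equilibria of a nearby game lie near $c$, where the inverse function theorem applies.

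An *uncoupled dynamic* assigns to each player $i$ and each payoff function $u_i$ a dimension $d_i$, an open set $Z_i\subset\mathbb R^{d_i}$, and $C^1$ maps
$$f_i:Z_i\times(-1,1)^n\to\mathbb R^{d_i},\qquad h_i:Z_i\to(-1,1).$$
In a given game, the state evolves by
$$\dot z_i=f_i(z_i,y),\qquad y_i=h_i(z_i).\tag{1}$$
The dependence on $u_i$ is arbitrary. Behavior at the boundary plays no role, so a rule on $[-1,1]\times\mathbb R^d$ is covered by restricting it to the interior.

Call the dynamic *smooth* if each $f_i,h_i$ is $C^\infty$ and the assignment is Borel. The latter means that $d_i$, the relation $z\in Z_i$, and the values $f_i(z,y),h_i(z)$ are Borel in $(u_i,z,y)$.

For a simple game with equilibrium $c$, consider two requirements.

**(I)** System (1) has a rest point. At every rest point, play is $c$ and the Jacobian has no eigenvalue in $[0,\infty)$.

**(II)** System (1) has a rest point with play $c$. Every such rest point has a neighborhood $V$ and constants $K,\lambda>0$ such that $|y(t)-c|\le Ke^{-\lambda t}$ for every solution that stays in $V$ during $[0,t]$.

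Nash convergence in the sense of [1], on the enlarged state space, implies (I). So does its discrete-time analogue for $z_i^+=F_i(z_i,y)$, by taking $f_i=F_i-z_i$.

Requirement (II) concerns only play. It permits non-Nash rest points and unstable memory. Suppose, for example, that $Z_i=\mathbb R^{d_i}$ and that all solutions exist for $t\ge 0$ and eventually stay in a fixed bounded set. Such a system has a rest point [14, §3.4]. Hence (II) holds if play converges to $c$ exponentially, uniformly on compact sets of initial states.

**Theorem 1.** *Let $\mathcal G$ be the set of simple three-player games of the form*
$$u_i(y)=y_i(m_i\cdot y-\gamma_i),\qquad m_{ii}=0,\quad \max_j|m_{ij}|=1.$$
*No uncoupled dynamic satisfies (I) in every game of $\mathcal G$. No smooth uncoupled dynamic satisfies (II) in every game of $\mathcal G$.*

The proof uses games whose matrix $M$ is nearly singular. The next theorem shows that the impossibility does not depend on such games.

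**Theorem 2.** *There are an integer $n$ and a finite set $\mathcal F$ of simple $n$-player games with the following property. Let $\mathcal U\supset\mathcal F$ be any open set of simple games. No uncoupled dynamic satisfies (I) throughout $\mathcal U$. No smooth uncoupled dynamic satisfies (II) for Lebesgue-almost every game in $\mathcal U$.*

## 3. Convergence implies an internal model

A *rest state of $u_i$ over $c$* is a point $z_i$ with $f_i(z_i,c)=0$ and $h_i(z_i)=c_i$, for the rule assigned to $u_i$. The rest points of (1) with play $c$ are exactly the tuples of such rest states. In particular, rest states taken from different games can be combined.

At a rest state, put
$$A_i=D_{z_i}f_i,\qquad B_i=D_yf_i,\qquad C_i=Dh_i.$$
We say the state *carries an internal model* if
$$\text{for every }\xi\perp\nabla r_i(c)\text{ there is }\zeta\text{ with }\ A_i\zeta+B_i\xi=0,\quad C_i\zeta=\xi_i.\tag{2}$$
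Thus, to first order, the player can sustain every constant displacement that leaves her indifferent. The choice $\xi=e_i$ shows that her own loop $A_i+B_ie_iC_i$ has a zero mode visible in her strategy. This is the integrator.

Write $u_i^c=u_i-r_i(c)y_i$ for the shift of $u_i$ that makes the player indifferent at $c$.

**Lemma 3.**

*(a) Let $u$ be simple with equilibrium $c$. Suppose (I) holds in the games $(u_j-\gamma_jy_j)_j$ for all small $\gamma$. Then every rest state of every $u_i$ over $c$ carries an internal model.*

*(b) Let the dynamic be smooth, and let $\nu$ be a $\sigma$-finite Borel measure on player $i$'s payoff functions. For $(\nu\otimes\mathrm{Leb})$-almost every $(u_i,c)$ with $\nabla r_i(c)\neq0$, every rest state of $u_i^c$ over $c$ carries an internal model.*

*Proof.* Put $G_i(z_i,y)=(f_i(z_i,y),\,h_i(z_i)-y_i)$.

(a) The device of shifting the other players' payoffs comes from [1]. Complete the given rest state $z_i$ to a rest point $z$ of $u$. Its Jacobian $J$ is invertible by (I).

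The derivative of $(G_1,\dots,G_n)$ with respect to $(z,y)$ is square. A vector in its kernel satisfies $\delta y=Dh\,\delta z$ and $J\delta z=0$, so the derivative is invertible. Hence $DG_i$ is onto. Near $(z_i,c)$, the set $G_i^{-1}(0)$ is therefore an $(n-1)$-dimensional manifold, with tangent space $T=\ker DG_i$.

The projection $T\to\mathbb R^n$ is injective. Indeed, if $(\zeta,0)\in T$, then $A_i\zeta=0$ and $C_i\zeta=0$, so $\zeta$ padded with zeros lies in $\ker J$.

Now take $(z_i',y)\in G_i^{-1}(0)$ near $(z_i,c)$. The game $(u_j^y)_j$ has equilibrium $y$, so by (I) each $u_j^y$ has a rest state over $y$. Together with $z_i'$, the states for $j\ne i$ form a rest point of the game $(u_i,(u_j^y)_{j\ne i})$. By (I), $y$ is that game's equilibrium, so $r_i(y)=0$.

Thus $T$ projects into $\nabla r_i(c)^\perp$. By dimension it projects onto this space, which is (2).

(b) Fix $u_i$ and a number $\gamma$. Consider the hypersurface
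$$N=\{y\in(-1,1)^n:r_i(y)=\gamma,\ \nabla r_i(y)\ne0\}.$$
All $c\in N$ give the same payoff function $u_i^c$, and hence the same rule. Let $G$ be the corresponding map $G_i$, restricted to $Z_i\times N$.

For a subset $I$ of the components of $G$, let $S_I$ be the set where these components vanish and have independent differentials. It is a smooth manifold. By Sard's theorem, almost every $c\in N$ is a regular value of all the projections $S_I\to N$.

Take such a $c$, and suppose $G(z_i,c)=0$. Choose $I$ maximal with independent differentials at $(z_i,c)$. Then $(z_i,c)\in S_I$, and the tangent space there is $\ker DG$. This space projects onto $T_cN$, which is (2).

The set of exceptional pairs $(u_i,c)$ is the projection of a Borel set, because (2) is a rank condition on derivatives. It is therefore analytic, hence universally measurable. For fixed $u_i$, it meets each hypersurface $N$ in a null set. Apply Fubini's theorem, first in local coordinates in which $r_i$ is a coordinate, and then in $u_i$. ∎

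The next lemma reduces each rule to one polynomial row vector.

**Lemma 4.** *Let $\mathcal C$ be a set of simple games with the same equilibrium $c$. Suppose they all satisfy (I), or that the dynamic is smooth and they all satisfy (II). Suppose also that every rest state over $c$, of every payoff function occurring in $\mathcal C$, carries an internal model.*

*Then one can assign to each occurring pair $(i,u_i)$ a row $P_i\in\mathbb R[s]^n$ such that:*

1. *$P_i(0)=\nabla r_i(c)$;*
2. *the leading coefficient of $P_i$ is a nonzero multiple of $e_i$;*
3. *in each game of $\mathcal C$, $\det(P_1(s),\dots,P_n(s))\ne0$ for all $s\ge0$.*

*Proof.* Choose one rest state over $c$ for each $(i,u_i)$. In any game of $\mathcal C$, the chosen states form a rest point with Jacobian $J=A+BC$. Here $A$ and $C$ are block diagonal, and $B$ stacks the $B_i$.

Let $O_i=\bigcap_{k\ge0}\ker C_iA_i^k$ and $O=\bigoplus_i O_i$. Since $J=A$ on $\ker C$, the space $O$ is the largest $J$-invariant subspace of $\ker C$. Use bars for the maps induced on the quotients by $O_i$ and $O$.

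We claim that $\bar J$ has no eigenvalue in $[0,\infty)$. Under (I) this is immediate.

Under (II), let $E$ be the spectral subspace of $J$ for the eigenvalues with nonnegative real part. By the center-unstable manifold theorem [15], there is a locally invariant $C^1$ manifold through the rest point, tangent to $E$. In the chart given by projection to $E$, its flow is $\dot x=Jx+o(|x|)$.

Fix $0<\varepsilon<\lambda$, and choose an inner product on $E$ with $\langle x,Jx\rangle\ge-\frac\varepsilon2|x|^2$. For small $\rho$, the piece $|x|\le\rho$ of the manifold lies in $V$, and backward solutions in it satisfy $|x(-t)|\le e^{\varepsilon t}|x(0)|$.

A point with $|x|=\delta<\rho$ is therefore the endpoint of a solution that has stayed in $V$ for time $\varepsilon^{-1}\log(\rho/\delta)$. By (II), play at that point satisfies
$$|y-c|\le K(\delta/\rho)^{\lambda/\varepsilon}=o(\delta).$$
So $C$ vanishes on $E$. Hence $E\subset O$, which proves the claim.

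Define
$$P_i(s)=\det(sI-\bar A_i)\,e_i-\bar C_i\operatorname{adj}(sI-\bar A_i)\bar B_i.$$
This row depends only on $(i,u_i)$ and has leading coefficient $e_i$. Moreover,
$$\det(P_1,\dots,P_n)=\det(sI-\bar A)\det\big(I-\bar C(sI-\bar A)^{-1}\bar B\big)=\det(sI-\bar J).$$
This gives property 3 and shows that $P_i(0)\neq0$.

For $\xi,\zeta$ as in (2),
$$P_i(0)\cdot\xi=\det(-\bar A_i)(\xi_i-C_i\zeta)=0.$$
Hence $P_i(0)$ is a nonzero multiple of $\nabla r_i(c)$. Rescaling $P_i$ gives property 1. ∎

## 4. Proof of Theorem 1

Suppose that a dynamic as in either assertion exists.

### Step 1. A family of games

A *type* of player $i$ is a vector
$$m=\pm e_j\pm\beta e_k,\qquad\{i,j,k\}=\{1,2,3\},\quad 0<\beta<0.9.$$
Call $\beta$ its *weight*. The zero coordinate identifies the player. The types form 24 families, each parametrized by the weight.

For $|c|_\infty<0.05$, a triple of types defines the game $u_i=y_i\,m_i\cdot(y-c)$. Call the triple *admissible* if, after renumbering the players,
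$$m_1=\sigma(0,1,-v_2),\qquad m_2=-\sigma(1,0,-v_1),\qquad m_3\cdot v<0,$$
where $\sigma=\pm1$ and $v=(v_1,v_2,1)$. Renumbering permutes rows and columns together, so it preserves determinants. Direct computation gives
$$\det(m_1,m_2,w)=v\cdot w\qquad(w\in\mathbb R^3).\tag{3}$$

Every admissible game belongs to $\mathcal G$. To see this, fix $y_3$. Players 1 and 2 then face a matching-pennies game, whose only equilibrium is
$$y_j=c_j+v_j(y_3-c_3),\qquad j=1,2.$$
These values are interior because $0.05+0.9\cdot1.05<1$. Player 3's incentive is then $(m_3\cdot v)(y_3-c_3)$, which forces $y_3=c_3$. Finally, $\det M=m_3\cdot v<0$.

Under (I), take $c=0$ and $\Xi_0=(0,0.9)$, and use Lemma 3(a). Under (II), apply Lemma 3(b) to Lebesgue measure on each of the 24 families. Fubini's theorem gives a point $c$ with $|c|_\infty<0.05$ and a full-measure set $\Xi_0\subset(0,0.9)$ of weights for which all rest states over $c$ carry an internal model.

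In either case, Lemma 4 applies to the admissible games with weights in $\Xi_0$. Every type with weight in $\Xi_0$ occurs as $m_3$ in such a game, by a suitable choice of the signs of $v_1,v_2$. We obtain polynomial rows $P_m$ with $P_m(0)=m$ and
$$\det(P_{m_1},P_{m_2},P_{m_3})(s)<0\qquad(s\ge0)\tag{4}$$
for all these admissible triples.

### Step 2. Passing to singular triples

The row $P_m$ need not depend continuously on $m$. We use an observation going back to W. H. Young.

*Let $F$ map a subset of $\mathbb R$ into a second-countable space. For all but countably many $\beta$ in its domain, there are sequences approaching $\beta$ strictly from each side along which $F$ tends to $F(\beta)$.*

Indeed, suppose this fails on the right at $\beta$. Then there are a basic open set $U$ and a rational $q$ such that $\beta$ is the maximum of $F^{-1}(U)\cap(-\infty,q)$. There are only countably many such maxima. The left side is symmetric.

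Apply this to the 24 maps $\beta\mapsto P_m$, with values in the disjoint union, over $d$, of the spaces of rows of degree $d$. Removing the exceptional weights leaves a full-measure set $\Xi\subset\Xi_0$.

Let $\alpha,\beta,\alpha\beta\in\Xi$, and let $\sigma,\rho,\kappa_1,\kappa_2$ be signs. Call the following triple, and any renumbering of it, *critical*:
$$\begin{aligned}
m_1&=\sigma(0,\,1,\,-\kappa_2\alpha),\\
m_2&=-\sigma(1,\,0,\,-\kappa_1\alpha\beta),\\
m_3&=\rho(1,\,-\kappa_1\kappa_2\beta,\,0).
\end{aligned}\tag{5}$$
Here $v=(\kappa_1\alpha\beta,\kappa_2\alpha,1)$ and $m_3\cdot v=0$. Since $\Xi$ has full measure, every type with weight in $\Xi$ plays the role of $m_3$ in some critical triple.

Replace $\beta$ by $\beta'$ in $m_3$ only. Then $m_3\cdot v=\rho\kappa_1\alpha(\beta-\beta')$, so the triple is admissible for $\beta'$ on one side of $\beta$. Taking a limit in (4) shows that the determinant of a critical triple is at most zero for $s\ge0$.

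This determinant is a nonzero polynomial, by property 2 of Lemma 4. It is therefore **strictly negative for all small $s>0$**.

### Step 3. Comparing opposite types

From now on, all types have weights in $\Xi$. Define
$$Q_m=\frac{|m|^2}{m\cdot P_m}\,P_m,\qquad E_m=-(Q_m+Q_{-m}).$$
These functions are analytic at $s=0$ and satisfy
$$Q_m(0)=m,\qquad E_m(0)=0,\qquad E_{-m}=E_m,\qquad m\cdot E_m=0.$$

Put $\Delta(m_1,m_2,m_3)=\det(Q_{m_1},Q_{m_2},Q_{m_3})$. The normalizing factors equal 1 at $s=0$. So $\Delta<0$ for each critical triple and all small $s>0$.

Negating $m_3$, or negating all three types, preserves criticality. Add $\Delta(m_1,m_2,m_3)$ to $\Delta(m_1,m_2,-m_3)$, and separately to $\Delta(-m_1,-m_2,-m_3)$. For small $s>0$ this gives
$$\det(Q_{m_1},Q_{m_2},E_{m_3})>0,\tag{6}$$
$$\det(Q_{m_1}+E_{m_1},\,Q_{m_2}+E_{m_2},\,Q_{m_3}+E_{m_3})-\det(Q_{m_1},Q_{m_2},Q_{m_3})>0.\tag{7}$$

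By (6), the $E_m$ are not all identically zero. Let $k\ge1$ be the least order of vanishing at zero among all of them, and write
$$E_m=s^kw_m+O(s^{k+1}).$$
Then $w_{-m}=w_m$, $w_m\perp m$, and **some $w_m$ is nonzero**. We will contradict the last statement.

For a type $m$ of player $i$, let $\mu(m)$ be the $i$th coordinate of $w_m$.

By (3), the coefficient of $s^k$ in (6) gives $v\cdot w_{m_3}\ge0$. Reversing both $\kappa_1$ and $\kappa_2$ preserves $m_3$ and replaces $v$ by $(-v_1,-v_2,1)$. Hence
$$\mu(m_3)\ge|(v_1,v_2,0)\cdot w_{m_3}|.$$
The vectors $e_3$, $(v_1,v_2,0)$ and $m_3$ form an orthogonal basis. So for every type,
$$\mu(m)\ge0,\qquad\text{and}\qquad\mu(m)=0\ \Longrightarrow\ w_m=0.\tag{8}$$

### Step 4. Averaging over signs

The averaging below plays the role of a self-stress in the rigidity theory of frameworks.

Take $\sigma=1$ and $\rho=-\kappa_2$ in (5). Then $m_3=\kappa_1\beta\,m_1+\kappa_2m_2$. By (3),
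$$\det(w,m_2,m_3)=-\kappa_1\beta\,v\cdot w,\qquad\det(m_1,w,m_3)=-\kappa_2\,v\cdot w.$$
The coefficient of $s^k$ in (7) therefore gives
$$v\cdot w_{m_3}\ \ge\ \kappa_1\beta\,v\cdot w_{m_1}+\kappa_2\,v\cdot w_{m_2},\qquad v=(\kappa_1\alpha\beta,\kappa_2\alpha,1).\tag{9}$$

For fixed $\alpha,\beta$, the vector $w_{m_1}$ depends only on $\kappa_2$, and $w_{m_2}$ depends only on $\kappa_1$. Since $w_{-m}=w_m$, the vector $w_{m_3}$ depends only on $\kappa_1\kappa_2$.

For $\{i,j,l\}=\{1,2,3\}$, put
$$\mu_{ij}(\beta)=\tfrac12\big(\mu(e_j+\beta e_l)+\mu(e_j-\beta e_l)\big).$$
Average (9) over the four choices of $(\kappa_1,\kappa_2)$. Only the $i$th coordinate of each $w_{m_i}$ survives, and we obtain
$$\mu_{31}(\beta)\ \ge\ \alpha\beta^2\mu_{12}(\alpha)+\alpha\,\mu_{21}(\alpha\beta).$$

Sum this over the six numberings of the players, and multiply by $\beta$. The nonnegative function $g(\beta)=\beta\sum_{i\ne j}\mu_{ij}(\beta)$ then satisfies
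$$g(\beta)\ \ge\ \beta^3g(\alpha)+g(\alpha\beta)\qquad\text{whenever }\alpha,\beta,\alpha\beta\in\Xi.\tag{10}$$

### Step 5. The contradiction

Fix $a\in\Xi$. Choose $b\in(0.86,0.9)$ with $b,b^2,b^3,ab\in\Xi$. Almost every $b$ qualifies. Applying (10) with $(\alpha,\beta)=(b,b)$ and then $(b,b^2)$ gives
$$g(b)\ge b^3g(b)+g(b^2)\ge(b^3+b^6)\,g(b).$$
Since $0.86^3+0.86^6>1$, we get $g(b)=0$. Now (10) with $(\alpha,\beta)=(a,b)$ gives $g(a)=0$.

Thus $g$ vanishes on $\Xi$. By (8), every $\mu(m)$ and then every $w_m$ is zero. This contradicts Step 3. ∎

## 5. Proof of Theorem 2

We construct a 3-sphere of simple games whose matrices $M$ cannot be contracted in $GL_n(\mathbb R)$. We then show that an uncoupled dynamic would contract them.

### Step 1. A family of polynomial vector fields

We use two classical facts:

- $\pi_3(SO(6))\cong\mathbb Z$, and it maps isomorphically to $\pi_3(GL_n(\mathbb R))$ for $n\ge6$ [16].
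- $\pi_8(S^5)$ is finite [17].

Let $\mathcal M$ be the space of continuous self-maps of $S^5$, based at the identity. Evaluation at a point is a fibration, and it gives an exact sequence
$$\pi_8(S^5)\to\pi_3(\mathcal M)\to\pi_3(S^5)=0.$$
So $\pi_3(\mathcal M)$ is finite. Hence some map $R:S^3\to SO(6)$ is nonzero in $\pi_3(SO(6))$ but null-homotopic in $\mathcal M$. Choose a continuous $H:S^3\times[0,1]\times S^5\to S^5$ with
$$H(\theta,0,w)=R(\theta)w,\qquad H(\theta,1,w)=w.$$

Let $\chi:[0,\infty)\to[0,1]$ be continuous, equal to 0 on $[0,\frac14]$ and to 1 on $[\frac12,\infty)$. Define $G$ by
$$-|x|\,H\big(\theta,\chi(|x|),x/|x|\big)=-R(\theta)x+|x|^2G(\theta,x),\qquad G(\theta,0)=0.$$
Then $G$ is continuous, since it vanishes for $|x|\le\frac14$. The left side has norm $|x|$, and it equals $-x$ for $|x|\ge\frac12$.

Choose a polynomial map $\tilde G$ within Euclidean distance $1/10$ of $G$ on $S^3\times[-1,1]^6$. Put
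$$\Phi_\theta(x)=-R(\theta)x+|x|^2\tilde G(\theta,x).$$
Since $|x|^2\le6$ on the cube, we have:

- $0$ is the only zero of $\Phi_\theta$ in the cube;
- $x_i\Phi_{\theta,i}(x)<0$ on the faces $x_i=\pm1$;
- $D\Phi_\theta(0)=-R(\theta)$.

### Step 2. Realization by games

We use copying gadgets of the kind familiar from [18]. Let $D$ bound the degree of $\Phi_\theta$ in $x$. Introduce $n=6+12D$ players, with strategies $x_j,p_{jl},q_{jl}$ for $1\le j\le6$ and $1\le l\le D$. Each payoff is the player's own strategy times her incentive. The incentives are:

- for $q_{jl}$, the quantity $x_j-p_{jl}$;
- for $p_{jl}$, the quantity $q_{jl}$;
- for $x_i$, the polynomial $\Phi_{\theta,i}$ with each power $x_j^k$ replaced by $p_{j1}\cdots p_{jk}$.

These are multi-affine and independent of the player's own strategy. They define a game $u(\theta)$ that depends continuously on $\theta$.

Consider an equilibrium. If $p_{jl}<x_j$, then $q_{jl}=1$ and so $p_{jl}=1$, a contradiction. Similarly $p_{jl}>x_j$ is impossible. Thus $p_{jl}=x_j$, and the incentive of $x_i$ is $\Phi_{\theta,i}(x)$.

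The condition on the faces makes $x$ interior. Hence $\Phi_\theta(x)=0$, so $x=0$ and $p=0$. Indifference of the $p$-players gives $q=0$. The origin is therefore the unique equilibrium.

Order the rows as $(x,q,p)$ and the columns as $(x,p,q)$. The matrix $M(\theta)$ becomes
$$\begin{pmatrix}0&W(\theta)&0\\L&-I&0\\0&0&I\end{pmatrix},\qquad (Lx)_{jl}=x_j,\quad W(\theta)L=-R(\theta).$$
Add $tW(\theta)$ times the second block row to the first, for $0\le t\le1$. Then shrink the remaining block $L$ to zero. This is a homotopy through invertible matrices to $\operatorname{diag}(-R(\theta),-I,I)$.

Thus every $u(\theta)$ is simple, and **$M:S^3\to GL_n(\mathbb R)$ is not null-homotopic**.

### Step 3. The finite set

Choose $\varepsilon>0$ so that any matrix whose rows are within $\varepsilon$ of the rows $M_i(\theta)$ of some $M(\theta)$ is invertible. By convexity, its determinant has the sign of $\det M(\theta)$.

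By compactness, there is $\delta>0$ with the following property. Whenever $a_1,\dots,a_n\in S^3$ are within $\delta$ of $\theta$, the game $(u_i(a_i))_i$ is simple and $|M_i(a_i)-M_i(\theta)|<\varepsilon/2$ for all $i$.

Take a finite set $\Theta\subset S^3$ and a partition of unity $(\varphi_a)_{a\in\Theta}$, with each $\varphi_a$ nonzero and supported in the open $\delta$-ball about $a$. Call $(a_1,\dots,a_n)\in\Theta^n$ *compatible* if $\prod_i\varphi_{a_i}(\theta)>0$ for some $\theta$. Define
$$\mathcal F=\{(u_i(a_i))_i:(a_1,\dots,a_n)\text{ is compatible}\}.$$

Suppose a dynamic as in either assertion of the theorem exists. We find payoff functions $\tilde u_{i,a}$ near $u_i(a)$, and a point $c$ near $0$, such that Lemma 4 applies to the compatible games $(\tilde u_{i,a_i})_i$.

Under (I), take $c=0$ and $\tilde u_{i,a}=u_i(a)$, and use Lemma 3(a).

Under (II), let $\hat u_{i,a}$ range over payoff functions near $u_i(a)$, let $c$ range near $0$, and put $\tilde u_{i,a}=\hat u_{i,a}^{\,c}$. For each compatible tuple, the map from $(\hat u,c)$ to the resulting game is a submersion. Indeed, varying $\hat u$ gives all variations whose incentives vanish at $c$. Varying $c$ gives all constant shifts of the incentives, because their Jacobian is invertible.

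Preimages of null sets under a submersion are null. So for almost every $(\hat u,c)$, all the finitely many compatible games satisfy (II). By Lemma 3(b), almost every choice also has the internal model property.

In both cases Lemma 4 gives rows $P_{i,a}$. By taking the perturbation small, we ensure that $|P_{i,a}(0)-M_i(a)|<\varepsilon/2$.

### Step 4. The contraction

Put $T_{i,a}(s)=P_{i,a}(s)/(1+s)^{\deg P_{i,a}}$. This extends continuously to $[0,\infty]$, and $T_{i,a}(\infty)$ is a nonzero multiple of $e_i$.

Let $\Psi(\theta,s)$ be the matrix whose $i$th row is $\sum_a\varphi_a(\theta)T_{i,a}(s)$. By multilinearity,
$$\det \Psi(\theta,s)=\sum_{a_1,\dots,a_n}\Big(\prod_i\varphi_{a_i}(\theta)\Big)\det\big(T_{1,a_1}(s),\dots,T_{n,a_n}(s)\big).$$

Consider a term with positive weight. Its determinant is nonzero on all of $[0,\infty]$ by Lemma 4. At $s=0$ it has the sign of $\det M(\theta)$. All such terms therefore have the same sign, so $\Psi(\theta,s)$ is always invertible.

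The map $\Psi(\cdot,0)$ is homotopic to $M$ along straight lines, by the choice of $\varepsilon$. The map $\Psi(\cdot,\infty)$ takes values in the invertible diagonal matrices, whose components are convex. Hence $M$ is null-homotopic, contradicting Step 2. ∎

## 6. Limits of the results

**Three players is the minimum for completely mixed equilibria.** Consider a two-player game, with any numbers of actions, whose unique equilibrium is completely mixed.

Each player can compute the *other* player's equilibrium strategy. It is the unique vector with coordinate sum one that makes her indifferent, since a second solution would produce a segment of equilibria. Counting equations then shows that the two players have equally many actions.

Let $p,q$ be their strategies in log-ratio coordinates. Player 1 knows $q^*$, and player 2 knows $p^*$. Give player 1 a memory vector $w$, and set
$$\dot p=w-2(q-q^*),\qquad\dot w=(q-q^*)-w,\qquad\dot q=p-p^*.$$
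This dynamic is uncoupled. In each coordinate its characteristic polynomial is $s^3+s^2+2s+1$, whose roots have negative real parts. It converges exponentially from every interior initial profile and every memory state.

**A common clock avoids the three-player obstruction.** Consider the games in $\mathcal G$ with $|c|_\infty<\frac12$, which include all those used in Section 4. In discrete time, let player $i$ store $b_i\in[-\frac12,\frac12]$, and repeat a cycle of four rounds.

In round 0, everyone plays $b_i$ and observes $b$. In round $k=1,2,3$, player $i$ plays $b_i+m_{ik}r_i(b)/10$. At the end of the cycle, player $k$ subtracts the sum of the round-$k$ displacements from $b_k$ and truncates to $[-\frac12,\frac12]$.

This implements the projected iteration
$$b\mapsto b-\tfrac1{10}M^{\mathsf T}M(b-c).$$
It is a contraction because $0\prec M^{\mathsf T}M\preceq6I$. So play converges exponentially.

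**What is not claimed.** Like the theorem of [1], our results concern deterministic, time-invariant rules. They require either a nondegenerate Jacobian or an exponential rate. They make no claim about slower convergence to degenerate rest points, or about procedures that work only from specially initialized memory.
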